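\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\len}{\operatorname{length}}

\title[Isogeny classes without minimal reduction]{Isogeny classes of $p$-divisible groups without minimal reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

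\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p$ every $p$-divisible group is isogenous to one of Oort's minimal groups. We show that this cannot in general be achieved by an isogeny in characteristic zero. For odd $p$, and for a dense set of slopes, we construct a $p$-divisible group over a complete discrete valuation ring of mixed characteristic such that no isogenous group, over any extension, has minimal special fibre. As a consequence, for these slopes there is no $p$-divisible group whose lifts account for every admissible Hodge filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $k$ be an algebraically closed field of characteristic $p$, let $C$ be a completed algebraic closure of $K_0=W(k)[\frac1p]$, and let $X$ be a $p$-divisible group over $\cO_C$. Which $p$-divisible groups over $k$ occur as special fibres of groups isogenous to $X$? Jing \cite{Jin} studied this for CM groups, in connection with the lifting problems of \cite{CCO}, and Lam--Oswal \cite{LO} studied it for products of elliptic curves. Answering a question of Poonen, Kisin--Lam--Shankar--Srinivasan \cite{KLSS} proved that only finitely many occur if $X$ is defined over a local field and has supersingular reduction or semisimple Galois representation. So the reduction of an isogeny class can be small, and one would like to know what it must contain.

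There is an obvious candidate. Each isogeny class over $k$ has a distinguished member, the minimal group of Oort \cite{Oor}. In the supersingular case this is the superspecial group.

\begin{question}\label{question}
Is every $p$-divisible group over $\cO_C$ isogenous to one whose special fibre is minimal?
\end{question}

This is also a question about period maps. Grothendieck \cite{Gro} asked which filtrations on the isocrystal of a $p$-divisible group $Y$ over $k$ come from lifts of $Y$. If $Y$ is allowed to vary in its isogeny class then the answer is the admissible locus \cite{Har,Fal,SW13}. For a one-dimensional formal group there is no need to vary $Y$: by Gross--Hopkins \cite{GH} a single deformation space maps onto the period domain. Question~\ref{question} asks whether, in general, the deformation space of the minimal group covers the admissible locus up to the action of self-quasi-isogenies.

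We show that the answer is no. To our knowledge no counterexample was known.

\begin{theorem}\label{intromain}
Suppose $p>2$ and that $k$ has infinite transcendence degree over $\mathbb{F}_p$. There is a set of reduced fractions $d/h$, dense in $[0,1]$, for each of which the following holds. There are a finite extension $K/K_0$ and a $p$-divisible group $X$ over $\cO_K$, of dimension $d$ and height $h$ and with isoclinic special fibre, such that no $p$-divisible group over $\cO_C$ isogenous to $X_{\cO_C}$ has minimal special fibre.
\end{theorem}

No other group can take the place of the minimal one.

\begin{corollary}\label{introcor}
The fractions in Theorem~\ref{intromain} can be chosen so that the following also holds. For every isoclinic $Y$ over $k$ of dimension $d$ and height $h$ there is an admissible filtration on the isocrystal of $Y$, defined over a finite extension of $K_0$, no translate of which by a self-quasi-isogeny is the Hodge filtration of a lift of $Y$.
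\end{corollary}

The heights in our examples are large, and the construction uses $h^2$ algebraically independent elements of $k$. We do not know whether there are counterexamples with $k=\overline{\mathbb{F}}_p$ or with $p=2$.

\subsection{Method}
By Scholze--Weinstein \cite{SW13} an isogeny class over $\cO_C$ is a $\Q_p$-vector space $H$ with a subspace $L\subset H\otimes C$, and its members correspond to lattices $T\subset H$. The Dieudonn\'e module $N(T)$ of the special fibre is obtained from $T$ by an infinite sequence of modifications over $A_{\inf}$. We separate these modifications and move them, one at a time, to the locus $p=0$. When $L$ is defined over $K_0$ this gives an elementary description of $T\mapsto N(T)$, provided one allows $W(k)$-lattices in $H\otimes K_0$.

\begin{theorem}\label{introflow}
Suppose $p>2$ and $L=L_0\otimes_{K_0}C$. For a $W(k)$-lattice $T\subset H\otimes K_0$ put $\Psi T=\sigma(pT+L_0\cap T)$, where $\sigma$ is the Frobenius of $K_0$. Then $FN(T)=N(\Psi T)$, and $N(T)=N(T')$ if and only if $\Psi^iT=\Psi^iT'$ for large $i$.
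\end{theorem}

Up to normalisation, $\Psi$ is the operator used by Laffaille \cite{Laf} to construct strongly divisible lattices, applied here to the Hodge--Tate filtration.

We then choose $L_0$ so that $\Psi$ permutes a complete chain of lattices $S_y$. The $N(S_y)$ are the minimal Dieudonn\'e lattices, so we must prove that the orbit of a $\Z_p$-rational lattice never reaches this chain. Our $L_0$ is a deformation of a CM filtration built from the numerical semigroup $\langle3,7\rangle$. The deformation is trivial between nearby members of the chain and generic between distant ones. Genericity is used through a connection, which preserves every lattice in the orbit of a rational lattice. It forces such an orbit, shortly before coming close to the chain, to take on the shape of a translate of $\langle3,7\rangle$. The slope is chosen so that the later steps of $\Psi$ cannot remove the gaps of this semigroup.

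\section{Notation}

\subsection{General conventions}
Throughout $p$ is odd, and $k$, $K_0$, $C$ are as above. For lattices $T,T'$ over a discrete valuation ring we write $[T:T']=\len(T/T'')-\len(T'/T'')$, where $T''$ is any common sublattice. Once an integer $h$ is fixed, $\|y\|$ denotes the distance from $y$ to $h\Z$. Intervals of indices consist of integers.

\subsection{Period rings}
Let $A=A_{\inf}=W(\cO_{C^\flat})$, with its Frobenius $\varphi$ and the $W(k)$-linear surjection $\theta:A\to\cO_C$. Put $\mu=[\epsilon]-1$ for a generator $\epsilon$ of $\Z_p(1)$. Then $\xi=\mu/\varphi^{-1}(\mu)$ generates $\ker\theta$. The images of $\xi$ and $\varphi^{-1}(\mu)$ in $\cO_{C^\flat}$ have valuations $1$ and $1/(p-1)$. The map $A\to W(k)$ sends every $\varphi^j(\xi)$ to $p$. We use two facts from \cite[Lemmas 3.23 and 4.6]{BMS}:
\begin{enumerate}
\item[(A1)] $\mu A=\bigcap_{j\geq0}\ker(\theta\varphi^j)$.
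\item[(A2)] The global sections of a vector bundle on $\operatorname{Spec}A[\frac1p]\cup\operatorname{Spec}A[\frac1\mu]$ form a finite free $A$-module.
\end{enumerate}

\subsection{$p$-divisible groups}\label{pdiv}
Dieudonn\'e modules are covariant. Thus $[N:FN]=c:=h-d$ for a group of dimension $d$ and height $h$.

By \cite[Theorem B]{SW13}, the functor $X\mapsto(T_pX,\operatorname{Lie}X\otimes C(1))$ is an equivalence from $p$-divisible groups over $\cO_C$ to pairs $(T,L)$, with $T$ a finite free $\Z_p$-module and $L\subset T\otimes C$ a subspace. The Breuil--Kisin--Fargues module of $X$ is a finite free $A$-submodule $P\subset T\otimes A[\frac1\mu]$ with the following properties, see \cite[Theorems 14.1.1, 14.4.1 and 17.5.2]{SW20} and \cite[Lemma 4.26]{BMS}.
\begin{itemize}
\item $P[\frac1\mu]=T\otimes A[\frac1\mu]$, and $P$ and $\varphi(P)$ agree after inverting $\varphi(\xi)$.
\item $\xi P\otimes_AB_{\mathrm{dR}}^+$ is the preimage of $L$ in $T\otimes B_{\mathrm{dR}}^+$.
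\item $P\otimes_AW(k)$, with $F=p\varphi$, is the Dieudonn\'e module of $X_k$.
\end{itemize}

\subsection{Minimal groups}
Suppose $d$ and $h$ are coprime. The minimal isoclinic group of dimension $d$ and height $h$ has Dieudonn\'e module spanned by elements $f_j$, $j\geq0$, with $Ff_j=f_{j+c}$ and $pf_j=f_{j+h}$ \cite{Oor}. Choose integers with $ah+bc=1$ and put $\pi=p^aF^b$.

\begin{lemma}\label{minimal}
A lattice $N$ in the isocrystal of this group is the Dieudonn\'e module of a minimal group if and only if $\pi N\subset N$. In that case the $\pi$-stable lattices are exactly the $\pi^jN$.
\end{lemma}
\begin{proof}
Necessity holds since $\pi f_j=f_{j+1}$. Suppose $\pi N\subset N$, and note that $[N:\pi N]=1$ and that $\pi$ is topologically nilpotent. So for $v\in\pi^jN\smallsetminus\pi^{j+1}N$ the $\pi^iv$ with $i\geq0$ span $\pi^jN$. This gives the last assertion. In particular $p^{-c}F^hN=N$, so some $f\in N\smallsetminus\pi N$ is fixed by $p^{-c}F^h$. Take $f_j=\pi^jf$.
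\end{proof}

\section{Reductions of lattices}

\subsection{Basic definitions}
Fix a $\Q_p$-vector space $H$ of dimension $h$ and a subspace $L\subset H\otimes C$ of dimension $d$. In this section a lattice is a $W(k)$-lattice in $H\otimes K_0$. It is \emph{rational} if it is spanned by a $\Z_p$-lattice in $H$, and we then write $X_T$ for the corresponding $p$-divisible group. We let $\sigma$, $\varphi$ and $\theta$ act on tensor products with $H$ through the second factor. For $m\in\{0,1\}$ and $m\leq n\leq\infty$ put
$$
M_{m,n}(T)=\{x\in T\otimes_{W(k)}A\mid\theta\varphi^j(x)\in L\text{ for }m\leq j<n\}
$$
and $N_{m,n}(T)=M_{m,n}(T)\otimes_AW(k)$. We omit the indices when $(m,n)=(0,\infty)$.

\begin{lemma}\label{free}
Each $M_{m,n}(T)$ is free of rank $h$ over $A$. If $T$ is rational then $N(T)$, with $F=\varphi$, is the Dieudonn\'e module of the special fibre of $X_T$.
\end{lemma}
\begin{proof}
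Let $T$ be rational and $P$ as in Section~\ref{pdiv}. For $j\geq0$ let $B_j$ be the completion of $A[\frac1p]$ at $\ker(\theta\varphi^j)$, a discrete valuation ring with uniformiser $\mu$. By (A1), an element of $A[\frac1\mu]$ lying in every $B_j$ lies in $A$. Hence $\mu P$ consists of the elements of $T\otimes A[\frac1\mu]$ lying in every $\mu P\otimes B_j$. As $\varphi(\xi)$ is a unit in each $B_j$, the map $\varphi^j$ identifies $\mu P\otimes B_j$ with $\mu P\otimes B_0$, which is the preimage of $L$. Thus $\mu P=M(T)$. The second assertion follows because $\varphi(\mu)/\mu=\varphi(\xi)$ maps to $p$.

Now let $T$ be arbitrary. The $A[\frac1p]$-module $M_{m,n}(T)[\frac1p]$ is independent of $T$, and it is finite projective. For $n=\infty$ this follows from the above. For $n<\infty$ it is the kernel of a surjection from $H\otimes A[\frac1p]$ onto a finite sum of modules $A[\frac1p]/\varphi^{-j}(\xi)$. Also $M_{m,n}(T)[\frac1\mu]=T\otimes A[\frac1\mu]$. Since $M_{m,n}(T)$ is the intersection of these two localisations, (A2) applies.
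\end{proof}

The $N(T)$ are therefore lattices in a single isocrystal $D$. The map $T\mapsto N(T)$ preserves inclusions. It also preserves indices: for $T'\subset T$, the determinant of $M(T')\subset M(T)$ is $p^{[T:T']}$ times a unit in both $A[\frac1p]$ and $A[\frac1\mu]$, hence in $A$. Since each $\varphi^{-j}(\xi)$ is invertible in $K_0$, we may also view $N_{1,\infty}(T)$ as a lattice in $D$, and $N_{m,n}(T)$ for $n<\infty$ as a lattice in $H\otimes K_0$.

\subsection{Moving one modification}
Fix a $K_0$-subspace $L_0\subset H\otimes K_0$ of dimension $d$ and put
$$
\Phi T=pT+L_0\cap T,\qquad\Psi T=\sigma(\Phi T).
$$
Write $L\equiv_TL_0$ if $L\cap(T\otimes\cO_C)$ and $(L_0\cap T)\otimes\cO_C$ have the same image in $T\otimes\cO_C/p$.

\begin{lemma}\label{move}
If $L\equiv_TL_0$ then $N_{0,n}(T)=N_{1,n}(\Phi T)$ for $1\leq n\leq\infty$.
\end{lemma}
\begin{proof}
Write $T=T'\oplus T''$ with $T'=L_0\cap T$. Then $L$ is the graph of a map $Z:T'\otimes\cO_C\to pT''\otimes\cO_C$. Put $M^+=M_{1,n}(T)$. The submodules $M_{0,n}(T)$ and $M_{1,n}(\Phi T)$ of $M^+$ are the preimages of the kernels of
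$$
\alpha:M^+/\xi\to T''\otimes\cO_C,\qquad\alpha':M^+/p\to T''\otimes\cO_{C^\flat},
$$
where $\alpha(x)=\theta(x'')-Z\theta(x')$ and $\alpha'(x)=x''$. So both $N_{0,n}(T)$ and $N_{1,n}(\Phi T)$ lie between $pN_{1,n}(T)$ and $N_{1,n}(T)$. It suffices to show that the two kernels have the same image in $M^+\otimes_Ak$.

We have $\varphi^{-1}(\mu)T\otimes A\subset M^+$, so both cokernels are killed by $\varphi^{-1}(\mu)$. Hence both kernels are direct summands of rank $d$. Let $x\in M^+$ satisfy $\alpha(x)=0$. Since $\alpha$ and $\alpha'$ agree modulo $(p,\xi)$, the element $\alpha'(x)$ is divisible by $\xi$. Thus $\alpha'(x)=\gamma\alpha'(x_1)$ for some $x_1$, where $\gamma=\xi/\varphi^{-1}(\mu)\in C^\flat$. This $\gamma$ has valuation $1-1/(p-1)>0$. So $x$ has the same image in $M^+\otimes_Ak$ as $x-\gamma x_1\in\ker\alpha'$. This gives one inclusion, and the dimensions are equal.
\end{proof}

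\subsection{A description of the reduction map}
Call $T$ \emph{good} if $L\equiv_{\Psi^iT}L_0$ for all $i\geq0$. If $L=L_0\otimes C$ then every lattice is good, so the following contains Theorem~\ref{introflow}.

\begin{theorem}\label{flow}
Let $T$ and $T'$ be good. Then $FN(T)=N(\Psi T)$. Moreover $N(T)\subset N(T')$ if and only if $\Psi^iT\subset\Psi^iT'$ for large $i$.
\end{theorem}
\begin{proof}
The map $\varphi$ is a bijection $M_{1,n}(\Phi T)\to M_{0,n-1}(\Psi T)$. Lemma~\ref{move} with $n=\infty$ therefore gives $FN(T)=N(\Psi T)$, and hence the ``if'' statement. With $n$ finite it gives $\sigma N_{0,n}(T)=N_{0,n-1}(\Psi T)$, so that $\sigma^nN_{0,n}(T)=\Psi^nT$.

Suppose $N(T)\subset N(T')$ and choose $r\geq1$ with $p^rT\subset T'$. The matrix of the map $p^r:M(T)\to M(T')/p^r$ vanishes in $W_r(k)$. So it is divisible by $[\gamma]^2$ for some non-zero $\gamma$ in the maximal ideal of $\cO_{C^\flat}$. As $\mu$ is a unit in $W_r(C^\flat)$, the element $\varphi^{-n}(\mu)$ is a non-zero-divisor in $W_r(\cO_{C^\flat})$, and it divides $[\gamma]$ for large $n$. Now
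$$
\varphi^{-n}(\mu)M_{0,n}(T)\subset M(T),\qquad M(T')\subset M_{0,n}(T').
$$
So for large $n$ the map $p^r:M_{0,n}(T)\to M_{0,n}(T')/p^r$ is divisible by $[\gamma]$. Hence $N_{0,n}(T)\subset N_{0,n}(T')$, that is, $\Psi^nT\subset\Psi^nT'$.
\end{proof}

\section{A generic Hodge--Tate filtration}

\subsection{Choice of slope}\label{slope}
Fix an irrational $\lambda\in(0,1)$ and put $\varepsilon=\min(\lambda,1-\lambda)/4$. Choose an integer $n_0$ and a neighbourhood $\Omega\subset(3\varepsilon,1-3\varepsilon)$ of $\lambda$ such that, for each $\lambda'\in\Omega$, any $n_0$ consecutive multiples of $\lambda'$ meet every arc of length $\varepsilon/4$ in $\mathbb{R}/\Z$. We may take $\Omega$ as small as we like. Put
$$
n_1=n_0\lceil6000/\varepsilon\rceil.
$$
Choose a prime $t>n_1+3$ and an integer $s$ with $s/t$ in the interior of $\Omega$. Finally, let $h\neq p$ be a large prime with $sh\equiv-3\bmod t$, and set
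$$
d=(sh+3)/t,\qquad c=h-d.
$$
Here, and in what follows, $h$ is taken sufficiently large in terms of the previous choices. In particular $d/h\in\Omega$, so the fractions obtained in this way are dense in $[0,1]$. We have
\begin{equation}\label{dioph}
td\equiv3\bmod h,\qquad\|id\|\geq h/t-3\quad\text{for }0<i<t.
\end{equation}

\subsection{The construction}\label{constr}
Let $e_0,\ldots,e_{h-1}$ be the standard basis of $\Q_p^h$, and define $e_z$ for all $z\in\Z$ by $e_{z+h}=pe_z$. Let $\tau$ be the linear map $e_z\mapsto e_{z+1}$. Let $E_{yz}$ be the linear map which sends $e_y$ to $e_z$ and kills $e_{y'}$ for $y'\not\equiv y\bmod h$. Put
$$
\fu=\sum_{z\geq y+12}\Z_pE_{yz}.
$$
This is a lattice in $\operatorname{End}(\Q_p^h)$. It is closed under multiplication, topologically nilpotent, and normalised by $\tau$. Choose a $\Z_p$-basis $E_1,\ldots,E_{h^2}$ of $\fu$.

Let $\mathcal{P}$ be the $p$-adic completion of $\Z_p[x_1,\ldots,x_{h^2}]$, and let $\cO$ be the completed maximal unramified extension of the completion of $\mathcal{P}_{(p)}$. The Frobenius lift $\sigma_0:x_j\mapsto x_j^p$ and the derivations $\partial_j=\partial/\partial x_j$ extend uniquely to $\cO$, and
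\begin{equation}\label{commute}
\partial_j\sigma_0=px_j^{p-1}\sigma_0\partial_j.
\end{equation}
Sending the $x_j$ to Teichm\"uller lifts of algebraically independent elements of $k$, we fix a Frobenius-equivariant embedding $\cO\subset W(k)$.

From now on a lattice is an $\cO$-lattice in $V=\cO[\frac1p]^h$. We let $\sigma_0$, and derivations of $\cO$, act on $V$ through the coordinates. The image of a lattice under a semilinear map means the span of that image. For $\Sigma\subset\Z$ let $[\Sigma]$ be the $\cO$-span of the $e_z$ with $z\in\Sigma$. Put
$$
S_y=[\{z\geq y\}],\qquad\Gamma=\langle3,7\rangle=\{0,3,6,7,9,10\}\cup\{z\geq12\}.
$$
The lattices $S_y$ and $[\Gamma+y]$ are stable under $\fu_{\cO}=\fu\otimes\cO$.

\begin{construction}
Let $L_0$ be the subspace of $V$ spanned by the $e_z$ with $z\in\Gamma\smallsetminus(\Gamma+d)$, and let $L_0'$ be spanned by those with $z\in(\Gamma+d)\smallsetminus(\Gamma+h)$. Then $V=L_0\oplus L_0'$ and $\dim L_0=d$. Let $\nu$ act by $1$ on $L_0$ and by $p$ on $L_0'$. The map $w=\tau^c\nu^{-1}$ permutes the basis $(e_z)_{z\in\Gamma\smallsetminus(\Gamma+h)}$ of $[\Gamma]$, and it is an $h$-cycle because $c$ is prime to $h$. Define
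$$
u=1+\sum_jx_jE_j,\qquad\sigma=uw\sigma_0,\qquad H=V^{\sigma=1}.
$$
\end{construction}

Since $uw\in\operatorname{GL}([\Gamma])$ and $\cO$ has separably closed residue field, $[\Gamma]$ has a basis fixed by $\sigma$ (cf.\ \cite[4.1.1]{Kat}). Thus $V=H\otimes\cO[\frac1p]$, and after extending scalars to $W(k)$ we are in the setting of the previous section. The operators $\Phi$ and $\Psi$ are defined on $\cO$-lattices and commute with this extension. If $QT=\nu^{-1}\Phi T$ then
\begin{equation}\label{psi}
\Psi T=u\tau^c\sigma_0(QT),\qquad\text{and so}\qquad\Psi S_y=S_{y+c}.
\end{equation}

\subsection{The connection}

\begin{definition}
A lattice $T$ is \emph{horizontal} if for each $E\in\fu$ there is a $\Z_p$-linear derivation $\partial$ of $\cO$ with $(\partial+E)T\subset T$.
\end{definition}

Each $S_y$ is horizontal, and $\tau^{\pm1}$ preserve horizontality.

\begin{lemma}\label{horizontal}
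If $T$ is rational then $\Psi^iT$ is horizontal for every $i\geq0$.
\end{lemma}
\begin{proof}
Let $\nabla_j=1\otimes\partial_j$ on $H\otimes\cO[\frac1p]$. Rational lattices are stable under $\nabla_j$. If $T$ is stable under $\nabla_j$ then $\Phi T$ is stable under $p\nabla_j$, because $pT\subset\Phi T\subset T$. By \eqref{commute}, $\Psi T$ is then stable under $\nabla_j$. Write $\nabla_j=\partial_j+G_j$. It remains to show that the $G_j$ form a basis of $\fu_{\cO}$.

We have $G_j=-\partial_j(g)g^{-1}$, where $g\in\operatorname{GL}([\Gamma])$ satisfies $g=uw\sigma_0(g)$. Differentiating this equation gives
$$
G_j=-E_ju^{-1}+px_j^{p-1}uw\,\sigma_0(G_j)\,w^{-1}u^{-1}.
$$
As a function of $G_j$, the right hand side is a $p$-adic contraction of $\operatorname{End}([\Gamma])$. It preserves $\fu\otimes\mathcal{P}$, since $p\nu^{-1}\fu\nu\subset\fu$. Hence $G_j\in\fu\otimes\mathcal{P}$, and $G_j$ specialises to $-E_j$ at $x=0$. The determinant of the $G_j$ with respect to the $E_j$ is therefore non-zero modulo $p$, and so is a unit in $\cO$.
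\end{proof}

Let $\omega\in\bigwedge^d[\Gamma]$ be the exterior product of the $e_z$ with $z\in\Gamma\smallsetminus(\Gamma+d)$. Let $\mathcal{U}$ be the set of $d$-dimensional subspaces $L\subset H\otimes C$ such that $\bigwedge^dL$ contains an element of $\omega+p^{2d+1}\bigwedge^d[\Gamma]\otimes\cO_C$. These are the $C$-points of an affinoid neighbourhood of $L_0$ in the Grassmannian over $K_0$.

\begin{lemma}\label{perturb}
If $L\in\mathcal{U}$ and $T$ is horizontal then $L\equiv_TL_0$.
\end{lemma}
\begin{proof}
Choose $m$ so that $p^m\omega$ is primitive in $\bigwedge^dT$. If an element of $\bigwedge^dT$ has coordinates in $\Q_p$ then it is killed by derivations, so $\fu$, acting as a Lie algebra, maps it into $\bigwedge^dT$. Now $\fu$ contains $p^2$ times each matrix unit in the above basis of $[\Gamma]$. Applying at most $d$ of these gives $p^{m+2d}\bigwedge^d[\Gamma]\subset\bigwedge^dT$. So $\bigwedge^dL$ contains an element congruent to $p^m\omega$ modulo $p\bigwedge^dT\otimes\cO_C$.
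\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $L\in\mathcal{U}$ and let $T$ be a rational lattice. Then the special fibre of $X_T$ is isoclinic and is not minimal.
\end{theorem}
\begin{proof}[Proof granting Proposition~\ref{never}]
By Lemmas~\ref{horizontal} and \ref{perturb}, both $T$ and the $S_y$ are good. Theorem~\ref{flow} and \eqref{psi} give $FN(S_y)=N(S_{y+c})$. So $F^hN(S_0)=p^cN(S_0)$, which shows $D$ is isoclinic, and $\pi N(S_y)=N(S_{y+1})$. By Lemma~\ref{minimal} the minimal Dieudonn\'e lattices in $D$ are the $N(S_y)$. If $N(T)=N(S_y)$ then Theorem~\ref{flow} gives $\Psi^iT=S_{y+ic}$ for large $i$. Proposition~\ref{never} says this is impossible.
\end{proof}

\section{Horizontal lattices}

\subsection{Pl\"ucker coordinates}
Let $[\Sigma']\subset[\Sigma]$ be $\fu$-stable lattices, with $\Sigma+h\subset\Sigma'\subset\Sigma$. Their quotient has a basis indexed by $I=\Sigma\smallsetminus\Sigma'$. For a lattice $T$ between them, let $\cB(T)$ be the set of $B\subset I$ which index the non-zero Pl\"ucker coordinates of $T/[\Sigma']$. A \emph{drop} of $B$ is a set obtained by replacing some $y\in B$ by some $z\in I\smallsetminus B$ with $z\geq y+12$. A collection of subsets of $I$ is \emph{closed} if it is stable under drops.

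\begin{lemma}\label{drops}
\begin{enumerate}
\item If $T$ is horizontal then $\cB(T)$ is closed.
\item If $u'\in1+\fu_{\cO}$ then any closed collection containing $\cB(T)$ contains $\cB(u'T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the Pl\"ucker vector. In (1), $(\partial+E_{yz})v$ is a multiple of $v$ for some $\partial$, so the support of $E_{yz}v$ lies in that of $v$. For (2), the image of $1+\fu_{\cO}$ in the automorphism group of $[\Sigma]/[\Sigma']$ is generated by the elementary matrices $1+aE_{yz}$ with $y,z\in I$ and $z\geq y+12$. Each of these enlarges the support only by drops.
\end{proof}

\begin{lemma}\label{uniform}
If $T$ is rational and $p[\Gamma]\subset T\subset[\Gamma]$ then every Pl\"ucker coordinate of $T/p[\Gamma]$ is non-zero.
\end{lemma}
\begin{proof}
Since $w\sigma_0(T)=u^{-1}T$, Lemma~\ref{drops} shows that $\cB(T)$ is stable under the $h$-cycle $w$. So all indices lie in the same number of members of $\cB(T)$. For $z\geq y+12$, dropping $y$ to $z$ injects the members containing $y$ but not $z$ into those containing $z$ but not $y$. By counting, this is a bijection. Thus $\cB(T)$ is stable under the transposition $(y\,z)$. As $h$ is large, these transpositions generate the symmetric group.
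\end{proof}

\subsection{Cuts and duality}
A \emph{cut at} $\beta\in\Z$ is a set $\Sigma$ with $[\beta+12,\infty)\subset\Sigma\subset[\beta-12,\infty)$. It defines an $h$-periodic colouring of $\Z$, in which $(\Sigma-d)\smallsetminus\Sigma$ is \emph{black} and $\Sigma\smallsetminus(\Sigma+c)$ is \emph{white}. In particular
\begin{equation}\label{colours}
[\beta-d+12,\beta-12)\text{ is black},\qquad[\beta+12,\beta+c-12)\text{ is white}.
\end{equation}
Write $V=V_\bullet\oplus V_\circ$ and $v=v_\bullet+v_\circ$ for the decomposition into black and white parts, and $\pr$ for the projection to $V_\circ$. Let $\nu$ act by $1$ on $V_\bullet$ and by $p$ on $V_\circ$, and put
\begin{equation}\label{Q}
QT=\nu^{-1}(pT+T\cap V_\bullet)=(T\cap V_\bullet)+\{pv_\bullet+v_\circ\mid v\in T\}.
\end{equation}
For $\Sigma=\Gamma+d$ this is the operator in \eqref{psi}. In general $Q$ preserves inclusions and fixes every lattice spanned by some of the $e_z$. It satisfies $QT\cap V_\bullet=T\cap V_\bullet$ and $\pr(QT)=\pr(T)$, so $[T:QT]=0$.

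For the rest of this section $T$ is a horizontal lattice with $[T:S_0]=0$. For $y\in\Z$ and $R>0$ put
$$
\delta_y(T)=\len\bigl((T+S_y)/S_y\bigr),\qquad\delta(T)=\delta_0(T),\qquad T^{R}=(T\cap S_{-R})+S_R.
$$
Note that $\delta_y\leq\delta+|y|$ and $\delta-R\leq\delta_{-R}\leq\delta$.

Define a pairing on $V$ by $\langle e_y,e_z\rangle=p^m$ if $y+z+1=(m+1)h$, and $\langle e_y,e_z\rangle=0$ if $h\nmid y+z+1$. Then $S_y^\vee=S_{-y}$, so $\delta(T^\vee)=\delta(T)$ and $(T^R)^\vee=(T^\vee)^R$. The adjoint of $E_{yz}$ is $E_{-1-z,-1-y}$, so $T^\vee$ is horizontal. Also $[\Sigma]^\vee=[\Sigma^*]$, where $\Sigma^*=\{-1-z\mid z\notin\Sigma\}$ is a cut at $-\beta$. Finally
$$
(pT+T\cap V_\bullet)^\vee=p^{-1}(pT^\vee+T^\vee\cap V_\bullet^\perp).
$$
Hence $(QT)^\vee=Q^*(T^\vee)$, where $Q^*$ is formed from $\Sigma^*$ with $c$ and $d$ interchanged. We refer to all of this as \emph{duality}.

\subsection{The effect of one step}
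The next three estimates use horizontality only through the following observation.

\begin{lemma}\label{push}
Let $V'\subset V$ be a direct sum of $\cO$-submodules of the coordinate lines. If $T\cap V'\not\subset S_y$ then $S_{y+12}\subset T+V'$.
\end{lemma}
\begin{proof}
Take $v\in T\cap V'$ lying in $S_{y_0}\smallsetminus S_{y_0+1}$ with $y_0<y$. For $z\geq y+12$ the vector $E_{y_0z}v$ is a unit multiple of $e_z$. For suitable $\partial$ it equals $(\partial+E_{y_0z})v-\partial v\in T+V'$.
\end{proof}

Below, $\kappa$ and $R$ are positive integers which are at most $1200$, and so are small compared with $c$ and $d$.

\begin{lemma}\label{far}
Suppose $\delta(QT)\leq\kappa$, and that for $y=R$ and $y=-R$ we have
$$
\|y-\beta\|>\kappa+R+24,\qquad\|y-\beta-c\|>12.
$$
Then $\delta_{\pm R}(QT)=\delta_{\pm R}(T)$ and $(QT)^R=Q(T^R)$.
\end{lemma}
\begin{proof}
Let $y=\pm R$. We claim that the inclusion $Q(T\cap S_y)\subset QT\cap S_y$ is an equality. This is equivalent to $\delta_y(QT)=\delta_y(T)$, a condition preserved by duality. So, translating $\Sigma$ by a multiple of $h$, we may assume $\beta<y<\beta+c-12$.

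By \eqref{Q} it suffices to show that any $v\in T$ with $v_\circ\in S_y$ lies in $S_y$. If not, then $v\notin S_{\beta+12}$ by \eqref{colours}. Lemma~\ref{push} with $V'=V_\bullet+S_y$ gives
$$
S_{\beta+24}\subset T+V_\bullet+S_y=QT+V_\bullet+S_y.
$$
The indices in $[\beta+24,y)$ are white, so $\delta_y(QT)\geq y-\beta-24>\kappa+R$. This contradiction proves the claim.

The claim gives $(QT)^R\subset Q(T^R)$. Both sides contain $S_R$ with index $\delta_R(T)-\delta_{-R}(T)$, so they are equal.
\end{proof}

\begin{lemma}\label{near}
Suppose $|\beta|+12\leq R$ and $(QT)^R\neq[\Sigma]$. Then $\delta(T)\leq\delta(QT)+3R+12$.
\end{lemma}
\begin{proof}
Put $U=S_{-R}$. By duality we may assume there is $q\in QT\cap U$ with $q\notin[\Sigma]$. The white indices $\geq-R$ all lie in $\Sigma$, so $q_\bullet\notin S_R$. Hence $\nu q$ is an element of $T\cap\nu U$ outside $S_R$. Lemma~\ref{push} gives $S_{R+12}\subset(T\cap U)+\nu U$. As $\pr(\nu U)=p\pr(U)$, Nakayama's lemma shows that $\pr(U)/\pr(T\cap U)$ is generated by at most $2R+12$ elements.

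Its submodule $\pr(QT\cap U)/\pr(T\cap U)$ is killed by $p$, because $\nu(QT\cap U)\subset T\cap U$. So this submodule has length at most $2R+12$. The lattices $Q(T\cap U)\subset QT\cap U$ have the same intersection with $V_\bullet$, so this length equals their index, which is $\delta_{-R}(T)-\delta_{-R}(QT)$. Now use $\delta-R\leq\delta_{-R}\leq\delta$.
\end{proof}

\begin{lemma}\label{fall}
Suppose $\delta(T)\leq\kappa$, $\beta\leq-\kappa-13$ and $T\subset S_{\beta-d+12}$. Then $QT\subset S_{\beta-12}$.
\end{lemma}
\begin{proof}
By \eqref{colours} we have $pv_\bullet+v_\circ\in S_{\beta-12}$ for $v\in T$. If $T\cap V_\bullet\not\subset S_{\beta-12}$ then $S_\beta\subset T+V_\bullet$ by Lemma~\ref{push}. The $\kappa+1$ indices $\beta+12,\ldots,\beta+12+\kappa$ are white and negative, so this would give $\delta(T)>\kappa$.
\end{proof}

\subsection{Rational lattices near the chain}

\begin{lemma}\label{rational}
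Suppose $\tau^{-\beta}T$ is rational and $\delta(T)\leq\kappa$. Then $\|\beta\|\leq\kappa+12$. If moreover $|\beta|+12\leq R$ then $T^R=[\Gamma+\beta]$.
\end{lemma}
\begin{proof}
Put $\Lambda_j=p^j[\Gamma+\beta]$. Let $I_j$ index the basis of $\Lambda_j/\Lambda_{j+1}$, and let $\overline{T}_j$ be the image of $T\cap\Lambda_j$ in this quotient. By Lemma~\ref{uniform}, $\overline{T}_j$ is in general position with respect to every coordinate subspace.

The projection of $\overline{T}_j$ to the negative coordinates is a subquotient of $T/(T\cap S_0)$. So if $I_j$ has more than $\kappa$ negative elements then $\dim\overline{T}_j\leq\kappa$. Similarly, using $S_0/(T\cap S_0)$, if $I_j$ has more than $\kappa$ non-negative elements then $\dim\overline{T}_j\geq h-\kappa$. These cannot both happen. Since $I_j$ contains $[\beta+jh+12,\beta+(j+1)h)$, we get $\|\beta\|\leq\kappa+12$.

If $|\beta|+12\leq R$ then $\Lambda_1\subset S_R\subset\Lambda_0\subset S_{-R}\subset\Lambda_{-1}$, and we have $\dim\overline{T}_{-1}\leq\kappa$ and $\dim\overline{T}_0\geq h-\kappa$. As $h>\kappa+2R$, general position shows that $\overline{T}_{-1}$ meets $S_{-R}/\Lambda_0$ trivially and that $\overline{T}_0$ surjects onto $\Lambda_0/S_R$. Hence $T^R=\Lambda_0$.
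\end{proof}

\section{Orbits of rational lattices}

\subsection{Setup}
In this section we prove the statement used in Theorem~\ref{main}.

\begin{proposition}\label{never}
There is no rational lattice $T$ and integer $y$ with $\Psi^iT=S_{y+ic}$ for large $i$.
\end{proposition}

Suppose that there is. For $i\geq0$ put $T_i=\tau^{-y-ic}\Psi^iT$. These lattices are horizontal, they satisfy $[T_i:S_0]=0$, and $T_i=S_0$ for large $i$. For every $i\in\Z$ put
$$
\beta_i=d-y-ic\in\Z/h\Z,\qquad\text{so that}\qquad\beta_{i-1}=\beta_i+c,\quad\beta_{i+1}=\beta_i+d.
$$
Note that $\tau^{-\beta}T_0$ is rational for any representative $\beta$ of $\beta_{-1}$. The colouring \emph{at time} $i$ and the operator $Q_i$ are those defined by the cut $\Gamma+\beta_i$. By \eqref{psi},
\begin{equation}\label{step}
T_{i+1}=u_i\sigma_0(Q_iT_i)\qquad\text{with }u_i\in1+\fu_{\cO}.
\end{equation}
The operators $Q_i$, $\sigma_0$ and $u_i$ preserve inclusions and indices, and fix each $S_z$ and each $[\Gamma+z]$. In particular $\delta_z(T_{i+1})=\delta_z(Q_iT_i)\leq\delta_z(T_i)$ for all $z$.

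Put $\rho=\lfloor\varepsilon h\rfloor$, and call $T_i$ \emph{confined} if $S_\rho\subset T_i\subset S_{-\rho}$. If $T_i$ is confined then so is $T_{i+1}$.

\begin{lemma}\label{confine}
If $\delta(T_i)\leq1200$ then $T_{i+n_1}$ is confined.
\end{lemma}
\begin{proof}
Suppose $j\geq i$ and $T_j\subset S_z$ with $z<-\rho$. By the choice of $n_0$, one of $\beta_j,\ldots,\beta_{j+n_0-1}$ has a representative $\beta$ between $z+\varepsilon h/4$ and $z+\varepsilon h/2$. As $h$ is large, $\beta-d+12\leq z$ and $\beta\leq-1213$. So Lemma~\ref{fall} gives $T_{j+n_0}\subset S_{z'}$ with $z'\geq z+\varepsilon h/5$. Starting from $T_i\subset S_{-1200h}$ we obtain $T_{i+n_1}\subset S_{-\rho}$. The other inclusion follows by duality.
\end{proof}

\subsection{The order of the cuts}
Call $i\in\Z$ \emph{critical} if $\|\beta_i\|\leq200$. For critical $i$ we view $\beta_i$ as an integer in $[-200,200]$. A set \emph{separates} two integers if it contains exactly one of them. The next lemma is the reason for our choice of $\Gamma$.

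\begin{lemma}\label{pair}
Let $i_1$ be critical. There are $z\in[0,3]$, $z'\in[-3,-1]$ and a critical $i^*>i_1$ such that:
\begin{enumerate}
\item $\Gamma+\beta_{i_1}$ does not separate $z$ and $z'$;
\item $z$ and $z'$ have the same colour at all times $i$ with $i_1<i<i^*$;
\item at time $i^*$, $z$ is black and $z'$ is white.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eta=\pm1$ with $3\mid t+\eta h$. By \eqref{dioph} the inverse of $d$ modulo $h$ is $(t+\eta h)/3$. So, up to a constant, the times $i$ with $\beta_i=j$ are those congruent to $jt/3+\eta jh/3$ modulo $h$. As $h$ is large compared with $t$, the critical times fall into successive runs. In each run $\beta_i$ passes, in increasing order, through the elements of $[-200,200]$ in one class modulo $3$. Consecutive runs have different classes.

For a class $r$ modulo $3$ put $f_r(z)=z-7m$, where $m\in\{0,1,2\}$ is congruent to $z-r$. If $j\equiv r\bmod3$ then
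$$
z\in\Gamma+j\iff j\leq f_r(z).
$$
Let $r$ be the class of $\beta_{i_1}$ and $r'$ the class of the next run.
\begin{itemize}
\item If $\beta_{i_1}\leq-4$, take $z'\in[-3,-1]$ in the class $r$, and $z=z'+4$. Then $\beta_{i_1}\leq f_r(z)=z'-3<f_r(z')$.
\item If $\beta_{i_1}\geq-3$, take $z'\in[-3,-1]$ in the class $r'$, and $z\in[0,2]$ in the class different from $r$ and $r'$. Then $f_r(z),f_r(z')<\beta_{i_1}$ and $f_{r'}(z)<f_{r'}(z')$.
\end{itemize}
In both cases (1) holds. Let $i^*>i_1$ be the first critical time at which $\Gamma+\beta_{i^*}$ separates $z$ and $z'$. It lies in the current run in the first case and in the next run in the second, and $\Gamma+\beta_{i^*}$ contains $z'$ but not $z$. This gives (3). If $z$ and $z'$ have different colours at time $i$ then they are separated by $\Gamma+j$ for a representative $j$ of $\beta_i$ or of $\beta_{i-1}$. Necessarily $|j|\leq15$, so (2) follows.
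\end{proof}

\subsection{The confined part of the orbit}
Let $i_2\geq0$ be minimal such that $T_{i_2}$ is confined. Let $i_1$ be the largest critical integer with $i_1\leq i_2$; it may be negative. Put $\Sigma=\Gamma+\beta_{i_1}$.

\begin{proposition}\label{end}
We have $\delta(T_{i_2+1})\leq30$ and $T_{i_2+1}^{225}\neq[\Sigma]$.
\end{proposition}
\begin{proof}
Let $I=[-\rho,\rho)$ and $B_0=[0,\rho)$. For $i\geq i_2$ put $\cB_i=\cB(T_i)$, a closed collection of subsets of $I$. Let $\cB_i^{\max}\subset\cB_i$ consist of the members with the greatest number of white elements at time $i$. Since $T_i$ is confined, \eqref{Q} reads $Q_iT_i=(T_i\cap V_\bullet)\oplus\pr(T_i)$. Hence $\cB(Q_iT_i)=\cB_i^{\max}$. Applying Lemma~\ref{drops} to $u_i$ and $u_i^{-1}$ in \eqref{step}, we see that
\begin{equation}\label{closure}
\cB_{i+1}\text{ is the smallest closed collection containing }\cB_i^{\max}.
\end{equation}
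In particular $\cB_{i+1}\subset\cB_i$. As $T_i=S_0$ for large $i$, every $\cB_i$ contains $B_0$.

We claim that $B_0\in\cB_i^{\max}$ for $i>i_2$. Since $2\rho+24\leq\min(c,d)$, there are two cases. In the first, the white part of $I$ at time $i$ is empty, or all of $I$, or $(\Gamma+j)\cap I$ for a representative $j$ of $\beta_i$. Then drops do not decrease the number of white elements, and the claim follows from \eqref{closure} because $B_0\in\cB_{i+1}$. In the second, the black part of $I$ at time $i$ is $(\Gamma+j)\cap I$ for a representative $j$ of $\beta_{i-1}$, and it equals the white part of $I$ at time $i-1$. Then $\cB_{i-1}^{\max}$ is closed, so it equals $\cB_i$. Thus all members of $\cB_i$ have the same number of white elements at time $i$, and the claim holds again.

Take $z,z',i^*$ from Lemma~\ref{pair}, and note that $i^*>i_2$. Put $B_1=(B_0\smallsetminus\{z\})\cup\{z'\}$. If $B_1\in\cB_i$ with $i_2<i<i^*$ then $B_1\in\cB_i^{\max}\subset\cB_{i+1}$, by the claim and Lemma~\ref{pair}(2). But $B_1\notin\cB_{i^*}$, by the claim and Lemma~\ref{pair}(3). Therefore $B_1\notin\cB_{i_2+1}$.

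Since $B_0\in\cB_{i_2+1}$, the space $T_{i_2+1}/S_\rho$ has a basis
$$
v_b=e_b+\sum_{-\rho\leq a<0}Z_{ab}e_a\qquad(0\leq b<\rho),
$$
and $Z_{ab}\neq0$ exactly when $(B_0\smallsetminus\{b\})\cup\{a\}\in\cB_{i_2+1}$. Suppose that $a=z'$ or $a\leq z'-12$, and that $b=z$ or $b\geq z+12$. Then $B_1$ is obtained from this set by at most two drops, so $Z_{ab}=0$. In particular the non-zero entries of $Z$ lie in the union of $14$ rows and $15$ columns. Hence $\delta(T_{i_2+1})=\operatorname{rank}Z\leq30$.

Suppose $T_{i_2+1}^{225}=[\Sigma]$. The vanishing just proved shows that $v_z\in S_{-15}/S_\rho$, so $z\in\Sigma$. By Lemma~\ref{pair}(1) also $z'\in\Sigma$, so $e_{z'}\in T_{i_2+1}+S_{225}$. This forces $Z_{z'b}\neq0$ for some $b\geq225$, a contradiction.
\end{proof}

\subsection{Following the orbit backwards}

\begin{proof}[Proof of Proposition~\ref{never}]
Put $i_0=\max(0,i_2-1-n_1)$ and $J=[i_0-1,i_2]$. By Lemma~\ref{confine} and the minimality of $i_2$,
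\begin{equation}\label{start}
\delta(T_{i_0})\leq1200\quad\Longrightarrow\quad i_0=0.
\end{equation}

Suppose first that $i_1\notin J$, so that $J$ contains no critical time. Take $R=15$ and $\kappa=45$. The inequalities on $\pm R$ in Lemma~\ref{far} hold for $Q_i$ whenever $i_0\leq i\leq i_2$. Starting from Proposition~\ref{end}, descending induction gives $\delta_{-R}(T_i)\leq30$, and so $\delta(T_i)\leq45$, for these $i$. Then $i_0=0$ by \eqref{start}, and Lemma~\ref{rational} gives $\|\beta_{-1}\|\leq57$. So $-1\in J$ is critical, a contradiction.

Now suppose $i_1\in J$. Take $R=225$ and $\kappa=1200$. Any two elements of $J$ differ by less than $t$, so \eqref{dioph} gives
\begin{equation}\label{isolated}
\|\beta_i\|\geq h/t-203>2000\qquad\text{for }i\in J\smallsetminus\{i_1\}.
\end{equation}
Also $\|\pm R-\beta_{i_1}\|\geq25$. Hence Lemma~\ref{far} applies to $Q_i$ and $T_i$ whenever $i_0\leq i\leq i_2$, $i\neq i_1$ and $\delta(T_{i+1})\leq1200$. For such $i$ it shows that $\delta_{-R}(T_i)=\delta_{-R}(T_{i+1})$, and that $T_i^R=[\Sigma]$ implies $T_{i+1}^R=[\Sigma]$. Descending from Proposition~\ref{end} we obtain
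\begin{equation}\label{after}
\delta(T_{i_1+1})\leq30+R=255,\qquad T_{i_1+1}^R\neq[\Sigma].
\end{equation}

If $i_1\geq i_0$ then Lemma~\ref{near} gives $\delta(T_{i_1})\leq255+3R+12=942$. Continuing the descent, $\delta(T_{i_0})\leq942+R\leq1200$. So $i_0=0$ by \eqref{start}, and Lemma~\ref{rational} gives $\|\beta_{-1}\|\leq1212$. This contradicts \eqref{isolated}.

The remaining possibility is $i_1=i_0-1$. Then \eqref{start} and \eqref{after} give $i_0=0$ and $i_1=-1$. Lemma~\ref{rational} now says that $T_0^R=[\Sigma]$, which contradicts \eqref{after}.
\end{proof}

\section{Applications}

\subsection{Examples over discrete valuation rings}

\begin{proof}[Proof of Theorem~\ref{intromain}]
Take $d/h$ as in Section~\ref{slope}. Let $\mathcal{M}$ be the generic fibre of the Rapoport--Zink space of an isoclinic group over $k$ of dimension $d$ and height $h$. Let $\mathcal{M}_n$ be its cover of level $p^n$, and identify $H$ with $\Q_p^h$. By \cite[Theorem D and \S7.1]{SW13} there is a space $\mathcal{M}_\infty$ with $|\mathcal{M}_\infty|=\varprojlim|\mathcal{M}_n|$, and the Hodge--Tate filtration defines a morphism from $\mathcal{M}_\infty$ to the Grassmannian of $H$.

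The preimage of the affinoid $\mathcal{U}$ is open. It is non-empty: the group attached to $(\Z_p^h,L_0\otimes C)$ has isoclinic special fibre by Theorem~\ref{main}, and is isotrivial modulo $p$ by \cite[\S5.1]{SW13}. So this preimage contains the preimage of a non-empty open subset of some $\mathcal{M}_n$. Such a subset has a point over a finite extension $K/K_0$. Let $X$ be the corresponding group over $\cO_K$. Its Hodge--Tate filtration is some $L\in\mathcal{U}$, and the groups isogenous to $X_{\cO_C}$ are the $X_T$ formed with this $L$. By Theorem~\ref{main} none has minimal special fibre.
\end{proof}

\subsection{Period maps}
To pass from the minimal group to an arbitrary one we need an example of the opposite kind. The argument is the usual one with the action of inertia, as in \cite{Jin,KLSS}.

\begin{lemma}\label{cm}
Let $0<d<h$ with $h$ prime to $pd$. There is a $p$-divisible group $X$ of dimension $d$ and height $h$, over the integers of a finite extension of $\Q_p$, such that every group isogenous to $X_{\cO_C}$ has minimal isoclinic special fibre.
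\end{lemma}
\begin{proof}
Let $E=\Q_p(\varpi)$ with $\varpi^h=p$, and let $E'=E(\zeta)$ for a primitive $h$-th root of unity $\zeta$. Define $\iota_j:E\to E'$ by $\varpi\mapsto\zeta^j\varpi$. Let $X$ be an $\cO_E$-linear CM $p$-divisible group over $\cO_{E'}$ of type $\{\iota_0,\ldots,\iota_{d-1}\}$. By \cite[\S3.7]{CCO} the image of inertia in $\cO_E^\times$ is the image of
$$
\cO_{E'}^\times\to\cO_E^\times,\qquad x\mapsto\prod_{j<d}\iota_j^{-1}\bigl(N_{E'/\iota_jE}(x)\bigr).
$$
Modulo $\varpi^2$ this sends $1+[a]\varpi$ to $1+\operatorname{Tr}(a\sum_{j<d}\zeta^{-j})\varpi$, where $\operatorname{Tr}$ is the trace of the residue field of $E'$. The sum is a unit. So some element of inertia acts by a $\gamma$ with $\Z_p[\gamma]=\cO_E$.

Conjugation by inertia does not change the special fibre of a finite flat subgroup of $X_{\cO_C}$. These special fibres are therefore stable under $\gamma$, and so $\cO_E$ acts on the special fibre of every isogenous group. Its Dieudonn\'e module $N$ has rank one over the discrete valuation ring $\cO_E\otimes W(k)$. Hence $FN=\varpi^cN$ and $\pi N=\varpi N$, and Lemma~\ref{minimal} applies.
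\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor}]
Take $d/h$ as in Section~\ref{slope}, so that $h$ is prime to $pd$. If $Y$ is minimal let $X$ be as in Theorem~\ref{intromain}. Otherwise let $X$ be as in Lemma~\ref{cm}. In both cases $X_k$ is isogenous to $Y$, so the Hodge filtration of $X$ gives an admissible filtration on the isocrystal of $Y$, defined over a finite extension of $K_0$. Two points of a Rapoport--Zink space with the same period are isogenous \cite[Proposition 5.37]{RZ}. So if a translate of this filtration came from a lift of $Y$, that lift would be isogenous to $X$. By the choice of $X$ this is impossible.
\end{proof}

\end{document}
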